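\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cR}{{\cal R}}
\newcommand{\mm}{{\bf m}}
\newcommand{\MM}{{\bf M}}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\ve}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\lam}{\lambda}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\rRe}{Re}
\DeclareMathOperator{\rIm}{Im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{defin}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{pro}[theorem]{Proposition}

\begin{document}
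\begin{center}
{\Large On soliton resolution for 2D Maxwell--Lorentz\\ equations with rotating particle}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the 2D Maxwell--Lorentz equations with a neutral extended particle which moves and rotates.
Every finite energy solution whose particle stays uniformly slower than light has a limiting mean velocity.
If this velocity is nonzero, the solution splits into a soliton and a free wave.
For zero mean velocity the splitting holds for generic charge densities and fails for some exceptional ones.
In particular, all moving solitons are asymptotically stable in the energy space, with no spectral condition.
\end{abstract}

\section{Introduction}
In the Coulomb gauge $\na\cdot A=0$, a rigid particle with center $q(t)\in\R^2$ and rotation angle $\varphi(t)$
interacts with the 2D Maxwell field through the system \cite{KK2024,K2026}
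\begin{equation}\label{ML}
\left\{\begin{array}{l}
\dot A=\Pi,\qquad \dot\Pi=\Delta A-\dot\varphi J\varrho(x-q)+{\cal P}[\dot q\rho(x-q)],\\[2pt]
m\dot q=p-\langle A,\rho(x-q)\rangle,\\[2pt]
\dot p=-\langle A\cdot\dot q,\na\rho(x-q)\rangle+\dot\varphi\langle\na\cdot JA,\varrho(x-q)\rangle,\\[2pt]
I\dot\varphi=M+\langle A,J\varrho(x-q)\rangle,\qquad \dot M=0.
\end{array}\right.
\end{equation}
The mass $m$ and the moment of inertia $I$ are positive, $Jx=(x_2,-x_1)$, $\varrho(x)=x\rho(x)$, ${\cal P}$ projects onto
divergence-free fields, and $\langle a,b\rangle=\int a\ov b$. The magnetic field is $B=\na\cdot JA$.
Throughout the paper the charge density satisfies
\begin{equation}\label{rho}
\rho\in C_0^\infty(\R^2)\ \text{is real and radial},\qquad \rho\not\equiv0,\qquad \int\rho(x)\,dx=0 .
\end{equation}
For each $z=(v,\om)\in\R^2\times\R$ with $|v|<1$ there is a soliton with $\dot q=v$, $\dot\varphi=\om$, whose field $F=(A,\Pi)$ is
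$F_z(x-q(t))$. Without the neutrality in \eqref{rho}, moving solitons have infinite energy.

We say that a solution has {\it soliton asymptotics} if, as $t\to+\infty$,
\begin{equation}\label{as}
(\dot q(t),\dot\varphi(t))\to z_+=(v_+,\om_+),\qquad F(x,t)=F_{z_+}(x-q(t))+W_0(t)\Psi_++o(1).
\end{equation}
Here $|v_+|<1$, $W_0(t)$ is the free wave group, $\Psi_+$ has finite energy, and $o(1)$ refers to the global energy norm.
The case $t\to-\infty$ is symmetric. We consider all finite energy solutions which are {\it subluminal}:
\begin{equation}\label{sub}
\limsup_{t\to+\infty}|\dot q(t)|<1 .
\end{equation}
Our main theorem states that such a solution has soliton asymptotics unless $q(t)/t\to0$, and that for generic $\rho$ it has them in all cases.
The initial state need not be close to a soliton, and no spatial decay is required.

The closest earlier result is due to Kopylova \cite[Theorem 2.4]{K2026}. It extends the work \cite{KK2023} on a particle without rotation
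and uses the symplectic projection method of \cite{IKV2006,IKS2011}. It gives soliton asymptotics, with rates, under three hypotheses:
$\hat\rho(k)=\cO(|k|^4)$; the initial state is close to a soliton in the energy norm with weight $(1+|x|)^\beta$, $5/2<\beta<3$;
and a spectral condition holds. The last one is checked there for small $\om$, assuming that $I$ is large if $v\ne0$, and assuming the Wiener condition
($\hat\rho(k)\ne0$ for $k\ne0$) if $v=0$.
For moving solitons we obtain \eqref{as} without these three hypotheses, for all $m$, $I$ and $\om$.
For the densities and data of \cite{K2026} we also improve the rates $t^{-3/2}$, $t^{-1}$, $t^{-1/2}$ for the velocities,
the coordinates and the field to $t^{-\beta}$, $t^{1-\beta}$, $t^{1-\beta}$.

Global results were known when either the rotation or the translation is absent. For the 3D relativistic particle without rotation, attraction to solitons was proved
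under the Wiener condition in \cite{IKM2004}, following \cite{KS2000}, and Germain \cite{G} proved scattering of all finite energy solutions for a small charge.
A particle rotating at a fixed position is treated in \cite{IKS2004,Ku,KK3D} in 3D and in \cite{KK2023+} in 2D.
Global attraction for a particle which both moves and rotates is listed as an open problem, for the 3D system, in \cite{KK3D}.

The unconditional statement, that every finite energy solution of \eqref{ML} has soliton asymptotics, is false.
For special $\rho$ we construct periodic solutions arbitrarily close to standing solitons, and also circular orbits of any speed.
They are 2D analogues of the radiationless motions of Schott and Goedecke \cite{Sch,Go}.
Condition \eqref{sub} holds near every soliton, for every solution of energy less than $m/2$, and for every solution if the particle is relativistic.
We do not know whether it can be dropped for the nonrelativistic particle and generic $\rho$.

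The proof follows the compactness and rigidity scheme of \cite{MM,DKM}. We use the Lyapunov function of \cite{BG,KK2024},
a double Duhamel argument as in \cite{T}, and an integral equation for the acceleration of the kind used for small charges in \cite{KKS1999,IKS2004}.
The new ingredient is a rigidity theorem for nonradiating trajectories (Theorem \ref{rigid}).
On the light cone, smearing a point source in space is equivalent to smearing it in time.
The source smeared in time is carried by a surface with an edge, and Holmgren's theorem, applied around this edge, determines the velocity of the particle.

Section \ref{S2} contains the results and derives them from the rigidity theorem, which is proved in Section \ref{S3}.
Oscillatory integrals, genericity and the counterexamples are treated in the Appendix.

\section{Long-time behavior of finite energy solutions}\label{S2}
\subsection{Notation and statement of the results}
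Let $\cF_\beta$ be the space of pairs $F=(A,\Pi)$ of divergence-free fields with finite norm
$\Vert(1+|x|)^\beta(\na A,\Pi)\Vert_{L^2}$, and let $\cF=\cF_0$. Additive constants in $A$ play no role, by \eqref{rho}.
Each initial state with $F(0)\in\cF$ defines a unique global {\it finite energy solution}, $F\in C(\R,\cF)$; see \cite[Proposition 2.1]{KK2024}. We write
\[
z(t)=(\dot q(t),\dot\varphi(t)),\qquad \mm={\rm diag}(m,m,I),\qquad \hat u(k)=\frac1{2\pi}\int e^{-ik\cdot x}u(x)\,dx,
\]
and $k=rn$ with $r=|k|$. Then $\hat\rho(k)=g(r)$, where $g\not\equiv0$ is an even entire function, real on $\R$.
We fix an even $N\ge2$ such that $g(r)=\cO(r^N)$ as $r\to 0$. The choice $N=2$ is always possible.

The following conditions are needed only for particles at rest:
\begin{gather}
\kappa(\mu):=I+\int\frac{g'(r)^2\,dk}{r^2-(\mu-i0)^2}\ne0\quad\text{for }\mu>0,\label{C1}\\
\Vert (g'/g)(\lam_j\,\cdot\,)\Vert_{C^2[1,2]}\to0\quad\text{for some sequence }\lam_j\to\infty .\label{C2}
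\end{gather}
Condition \eqref{C1} comes from \cite{KK2023+}. It is part of \eqref{C2} that $g\ne0$ on $[\lam_j,2\lam_j]$.

\begin{theorem}\label{main}
Assume \eqref{rho}, and consider any finite energy solution to \eqref{ML} satisfying \eqref{sub}.\\
i) The limit $v_+=\lim_{t\to+\infty}q(t)/t$ exists. If $v_+\ne0$, the solution has soliton asymptotics \eqref{as}.\\
ii) Under conditions \eqref{C1} and \eqref{C2}, asymptotics \eqref{as} hold also if $v_+=0$.
\end{theorem}

\begin{cor}\label{rel}
Replace $m\dot q$ in \eqref{ML} by $m\dot q/\sqrt{1-\dot q^2}$. Then Theorem \ref{main} holds for all finite energy solutions.
\end{cor}

\begin{pro}\label{sharp}
Fix $m,I>0$.\\
i) Conditions \eqref{C1} and \eqref{C2} hold on a dense $G_\delta$ subset of the Fr\'echet space of smooth real radial neutral densities supported in any given disk centered at $0$.\\
ii) If \eqref{C1} fails, there are solutions with $q\equiv0$ and nonconstant periodic $\dot\varphi$ which are arbitrarily close, in any weighted norm,
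to any soliton with $v=0$. This occurs for some $\rho$ with $N=4$ satisfying the Wiener condition.\\
iii) For each $w>0$ there are $\rho$ with $N=4$, independent of $I$, and a finite energy solution whose center moves along a circle with speed $w$.
\end{pro}

Since \eqref{C1} holds for large $I$, neither \eqref{C1} nor \eqref{C2} can be omitted in Theorem \ref{main}\,ii).

To measure the distance to the soliton $z=(v,\om)$, we set $(a,\pi)=F(\cdot+q)-F_z$ and
\begin{equation}\label{Lam}
\Lambda_z=\frac12\Vert(a,\pi)\Vert_{\cF}^2+\langle\pi,(v\cdot\na)a\rangle+\frac m2|\dot q-v|^2+\frac I2(\dot\varphi-\om)^2 .
\end{equation}
This quantity is equivalent to the squared distance in the energy norm.

\begin{defin}\label{nonres}
A soliton $z=(v,\om)$ is nonresonant if $v\ne0$, or if $v=0$, \eqref{C1} holds, and for both choices of sign
\begin{equation}\label{C3}
m+\frac14\int\Big[\frac{(g\pm\om g')^2}{r+\mu}+\frac{(g\mp\om g')^2}{r-\mu+i0}\Big]\frac{dk}r\ne0\quad\text{for }\mu>0 .
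\end{equation}
\end{defin}

Condition \eqref{C3} is the spectral condition of \cite{K2026} at $v=0$, as computed in Appendix B of that paper.
By Proposition \ref{sharp}\,ii), condition \eqref{C1} has to be assumed there as well when $v=0$.

\begin{theorem}\label{stab}
Assume \eqref{rho}.\\
i) For each nonresonant soliton $z=(v,\om)$ there is $\delta>0$ such that every finite energy solution with $\Lambda_z<\delta$ at $t=0$
has soliton asymptotics, with nonresonant $z_+$ and $|z_+-z|^2\le C\Lambda_z$. If $v\ne0$, one can take
$\delta=\frac m2\min\{|v|,1-|v|\}^2$.\\
ii) Let a solution have soliton asymptotics with nonresonant $z_+$, and let $F(0)\in\cF_\beta$, where $1<\beta<N-1$. Then, as $t\to+\infty$,
\begin{gather}
z(t)=z_++\cO(t^{-\beta}),\qquad (q(t),\varphi(t))=z_+t+(a_+,\theta_+)+\cO(t^{1-\beta}),\label{rate1}\\
\Vert F(t)-F_{z_+}(\cdot-v_+t-a_+)-W_0(t)\Psi_+\Vert_{\cF}=\cO(t^{1-\beta}).\label{rate2}
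\end{gather}
\end{theorem}

The densities of \cite{K2026} correspond to $N=4$, so that part ii) covers $1<\beta<3$ for them.

\subsection{Complex amplitude and the Lyapunov function}
We describe the field by the scalar functions
\begin{equation}\label{amp}
\alpha=(\hat\Pi-ir\hat A)\cdot Jn=\hat\Pi\cdot Jn+\hat B,\qquad \psi=e^{ik\cdot q}\alpha .
\end{equation}
The map $F\mapsto\alpha$ is a real-linear isometry of $\cF$ onto the complex space $L^2(\R^2)$, and it turns $W_0(t)$ into multiplication by $e^{-irt}$.
For $z=(v,\om)$ put
\begin{equation}\label{fl}
d_z=1-n\cdot v,\qquad f=(g(r)Jn,-ig'(r))\in\C^3,\qquad \ell_z=d_zf+(f\cdot z)(n,0).
\end{equation}
The dot product is always bilinear, and $(a\otimes b)\xi=a\,(b\cdot\xi)$.
Since $\ov{f(k)}=-f(-k)$, the matrix $\int f\otimes\ov f\,dk/r$ is real, and
\[
{\bf c}:=\big(\langle A,\rho(x-q)\rangle,-\langle A,J\varrho(x-q)\rangle\big)=-\rIm\langle\psi,f/r\rangle .
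\]
The first line of \eqref{ML} reads $\dot\alpha=-ir\alpha+e^{-ik\cdot q}f\cdot z$ with $z=z(t)$, whence $\dot{\bf c}=\rRe\langle\psi,d_zf\rangle$.
The other lines say that $(p,M)=\mm z+{\bf c}$ and, since $\varrho$ is a gradient, that
$(\dot p,\dot M)=(\na_q(z\cdot{\bf c}),0)=-\rRe\langle\psi,(f\cdot z)(n,0)\rangle$. Thus \eqref{ML} is equivalent to
\begin{equation}\label{sys}
\dot\psi=-ird_z\psi+f\cdot z,\qquad \mm\dot z=-\rRe\langle\psi,\ell_z\rangle .
\end{equation}
The soliton field $F_z$ has the amplitude $\psi_z$, where
\begin{equation}\label{sol}
\psi_z=\frac{f\cdot z}{ird_z},\qquad \na_z\psi_z=\frac{\ell_z}{ird_z^2},\qquad \rRe\langle\psi_z,\ell_z\rangle=0 .
\end{equation}
For a soliton $z_*$, the function \eqref{Lam} becomes
\[
\Lambda_{z_*}(\psi,z)=\frac12\int d_{z_*}|\psi-\psi_{z_*}|^2dk+\frac12(z-z_*)\cdot\mm(z-z_*).
\]

\begin{lemma}\label{cons}
$\Lambda_{z_*}$ is conserved. The function $z(t)$ is bounded together with all its derivatives.
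\end{lemma}
\begin{proof}
By \eqref{sys} and \eqref{sol}, the first term of $\Lambda_{z_*}$ has the derivative
$\rRe\langle\psi,d_{z_*}f\cdot z-d_zf\cdot z_*\rangle$. The second term has the opposite derivative, because
$(z-z_*)\cdot\ell_z=d_{z_*}f\cdot z-d_zf\cdot z_*$. Hence $\Vert\psi\Vert$ and $|z|$ are bounded.
Now differentiate the second equation of \eqref{sys} repeatedly, using the rapid decay of $f$.
\end{proof}

\subsection{Limit trajectories}\label{S-lim}
For an integer $\nu\ge0$, let $\cS_\nu$ consist of the functions $r^\nu\phi_0(r,n)$, where $\phi_0$ is smooth on $[0,\infty)\times S^1$ and
rapidly decreasing with all derivatives. Thus $f,\ell_z\in\cS_{N-1}$ and $\psi_z\in\cS_{N-2}$. The next lemma is proved in Appendix A.

\begin{lemma}\label{osc}
Let $e_{t,w}=e^{-irt(1-n\cdot w)}$. Uniformly in $|w|\le\ov v<1$ and in $\phi$ from a bounded subset of $\cS_\nu$,\\
i) the integral $\int e_{t,w}\phi\,dk$ and its gradient in $w$ are $\cO((1+|t|)^{-\nu-2})$;\\
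ii) $|\int e_{t,w}\,a\,\phi\,dk|\le C|t|^{-\beta}\Vert a\Vert_{H^\beta(\R^2)}$ for $0\le\beta<\nu+1$.
\end{lemma}

In the rest of Section \ref{S2} we consider a finite energy solution with $|\dot q(t)|\le\ov v<1$ for $t\ge T$, where $T\ge0$. Put
\begin{equation}\label{U}
U(t)=e^{-i(rt-k\cdot q(t))},\qquad \gamma(t)=e^{irt}\alpha(t)=\ov{U(t)}\psi(t),\qquad \sigma(t)=\ov{U(t)}\,f\cdot z(t).
\end{equation}
Then $\dot\gamma=\sigma$. By Lemma \ref{osc}\,i) and density, $U(t)\to0$ in the weak operator topology as $t\to+\infty$.
The same lemma gives, for $\phi\in C_0^\infty(\R^2\setminus0)$,
\begin{equation}\label{four}
|\langle U(t)\sigma(s),\phi\rangle|+|\langle\sigma(s),\sigma(t)\rangle|\le C_\phi(1+|t-s|)^{-4},\qquad s,t\ge T .
\end{equation}
Since $\gamma(t)$ is bounded in $L^2$, it follows that $\gamma(t)$ has a weak limit $\gamma_+$ as $t\to+\infty$.

\begin{defin}
i) A trajectory is a smooth pair $(q,\varphi)$ on $\R$ such that $\sup|\dot q|<1$ and $z=(\dot q,\dot\varphi)$ is bounded with all derivatives.
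It is uniform if $z$ is constant. It is nonradiating if the function $\sigma$ defined by \eqref{U} satisfies
\begin{equation}\label{nonrad}
\int_\R\langle\sigma(s),\phi\rangle\,ds=0\quad\text{for all }\phi\in C_0^\infty(\R^2\setminus0).
\end{equation}
ii) A limit trajectory of $(q,\varphi)$ is a limit in $C^\infty(\R)$ of $(q,\varphi)(t_j+\cdot)-(q,\varphi)(t_j)$, where $t_j\to+\infty$.
\end{defin}

By Lemma \ref{cons}, each sequence $t_j\to+\infty$ has a subsequence which produces a limit trajectory $(q_*,\varphi_*)$ of our solution.
Along it, $U(t_j)\sigma(t_j+s)\to\sigma_*(s)$ in $L^2$ for every $s$. Limit trajectories of $(q_*,\varphi_*)$ are again limit trajectories of the solution.

\begin{pro}\label{limit}
i) All limit trajectories of the solution are nonradiating.\\
ii) If one of them is uniform, then the solution has soliton asymptotics.
\end{pro}
\begin{proof}
i) We have $\int_T^\infty\langle U(t_j)\sigma(s),\phi\rangle ds=\langle U(t_j)(\gamma_+-\gamma(T)),\phi\rangle\to0$.
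By \eqref{four} and dominated convergence, the left side tends to $\int_\R\langle\sigma_*,\phi\rangle ds$.

ii) Let $z_*$ be constant and $d=d_{z_*}$. Then $\sigma_*(s)=\pa_s(e^{irds}\psi_{z_*})$. Set $\psi^\circ(t)=U(t)(\gamma(t)-\gamma_+)$. As above,
\[
\langle\psi^\circ(t_j),\phi\rangle\to-\int_0^\infty\langle\sigma_*(s),\phi\rangle\,ds=\langle\psi_{z_*},\phi\rangle .
\]
Moreover,
\[
\Vert\psi^\circ(t)\Vert^2=\langle\gamma(t)-\gamma_+,\gamma(T)-\gamma_+\rangle-\int_T^t\!\int_t^\infty\langle\sigma(s'),\sigma(s)\rangle\,ds'ds .
\]
The first term tends to zero. Hence, by \eqref{four},
\[
\Vert\psi^\circ(t_j)\Vert^2\to-\lim_{L\to\infty}\big\langle(e^{irdL}-1)\psi_{z_*},(1-e^{-irdL})\psi_{z_*}\big\rangle=\Vert\psi_{z_*}\Vert^2 .
\]
So $\psi^\circ(t_j)\to\psi_{z_*}$ strongly, and $\Lambda_{z_*}(\psi^\circ(t_j),z(t_j))\to0$. On the other hand, $\psi=\psi^\circ+U\gamma_+$ gives
\[
\Lambda_{z_*}(\psi,z)=\Lambda_{z_*}(\psi^\circ,z)+\frac12\int d\,|\gamma_+|^2dk+\rRe\big\langle\gamma(t)-\gamma_+-\ov{U(t)}\psi_{z_*},d\gamma_+\big\rangle .
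\]
The left side is constant and the last term tends to zero. Therefore $\Lambda_{z_*}(\psi^\circ(t),z(t))$ has a limit as $t\to+\infty$, which must be zero.
Thus $z(t)\to z_*$ and $\alpha(t)=e^{-ik\cdot q(t)}\psi_{z_*}+e^{-irt}\gamma_++o(1)$. This is \eqref{as}.
\end{proof}

Let $\rho_1(y)=\int\rho(y,x_2)\,dx_2$ and $R=\max\supp\rho_1>0$. The following theorem is proved in Section \ref{S3}.

\begin{theorem}\label{rigid}
Let $(q,\varphi)$ be a nonradiating trajectory.\\
i) Either it has a uniform limit trajectory, or $|q(t)-q(0)|\le R$ for all $t\in\R$.\\
ii) If $q$ is bounded and \eqref{C2} holds, then $q$ is constant.
\end{theorem}

\subsection{Integral equation for the acceleration}
Let $D(t)=\psi(t)-\psi_{z(t)}$ for $t\ge T$. By \eqref{sys} and \eqref{sol},
\begin{equation}\label{D}
\frac d{dt}(\ov UD)=-\ov U\,\dot z\cdot\na_z\psi_z,\qquad \mm\dot z=-\rRe\langle D,\ell_z\rangle .
\end{equation}
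Eliminating $D$, we obtain
\begin{equation}\label{Vol}
\mm\dot z(t)+\int_T^tK(t,s)\dot z(s)\,ds=P(t),\qquad t\ge T,
\end{equation}
where
\[
K(t,s)=-\rIm\int U(t)\ov{U(s)}\;\frac{\ov{\ell_{z(t)}}\otimes\ell_{z(s)}}{r\,d_{z(s)}^2}\,dk,\qquad
P(t)=-\rRe\big\langle U(t)\ov{U(T)}D(T),\ell_{z(t)}\big\rangle .
\]
Here $P(t)\to0$, since $U(t)\to0$ weakly. Denote by $K_z(t-s)$ the kernel of the uniform trajectory $z$, extended by zero for $t<s$.
Lemma \ref{osc}\,i) with $\nu=2N-3$ and $w=(q(t)-q(s))/(t-s)$ gives
\begin{equation}\label{Kest}
|K(t,s)|\le C(1+t-s)^{1-2N},\qquad |K(t,s)-K_{z_*}(t-s)|\le C\sup_{[s,t]}|z-z_*|\,(1+t-s)^{1-2N}.
\end{equation}
The constants are uniform when $z(\cdot)$ and $z_*$ range over a compact subset of $\{|v|<1\}\times\R$. The symbol of the equation with the kernel $K_z$ is
\begin{equation}\label{M}
\MM_z(\mu)=\mm+\int_0^\infty e^{-i\mu t}K_z(t)\,dt
=\mm+\frac12\int\Big[\frac{\ov{\ell_z}\otimes\ell_z}{rd_z+\mu-i0}+\frac{\ell_z\otimes\ov{\ell_z}}{rd_z-\mu+i0}\Big]\frac{dk}{rd_z^2}.
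\end{equation}

\begin{lemma}\label{spec}
$\MM_z(\mu)$ is invertible for all $\mu\in\R$ if and only if $z$ is nonresonant. In particular, this holds whenever $v\ne0$.
\end{lemma}
\begin{proof}
We have $\MM_z(0)\ge\mm$ and $\MM_z(-\mu)=\ov{\MM_z(\mu)}$, so let $\mu>0$.
If $v=0$, then $\ell_z=(gJn-i\om g'n,-ig')$. Hence $\MM_z(\mu)$ is diagonal in the basis $(1,\pm i,0)$, $(0,0,1)$, and its eigenvalues are the expressions in \eqref{C3} and \eqref{C1}.

Now let $v=(|v|,0)\ne0$ and $\MM_z(\mu)\ov\eta=0$. The imaginary part of $\eta\cdot\MM_z(\mu)\ov\eta$ is
$-\frac\pi2\int\delta(rd_z-\mu)|\ell_z\cdot\eta|^2(rd_z^2)^{-1}dk$. Hence $\ell_z\cdot\eta=0$ on the ellipse $r(1-|v|n_1)=\mu$, that is,
\[
g(r)\big[\eta_1n_2+\eta_2(|v|-n_1)\big]=ig'(r)\big[\eta_3d_z+\om(\eta_1n_1+\eta_2n_2)\big].
\]
The part odd in $n_2$ gives $\eta_1g=i\om\eta_2g'$ on an interval, and so identically.
Since $g'$ vanishes at $0$ to a lower order than $g$, we get $\om\eta_2=0$ and $\eta_1=0$.
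The even part now gives $\eta_2(\mu-(1-v^2)r)g=i|v|\mu\eta_3g'$, and $\eta_3=\eta_2=0$ for the same reason.
\end{proof}

We will use the Wiener--Gelfand lemma \cite{GRS}: for $\beta\ge0$, an element of the convolution algebra $\C\delta+L^1(\R,(1+|t|)^\beta dt)$ is invertible
if its Fourier transform has no zeros on $\R\cup\{\infty\}$. It extends to matrices by Cramer's rule.

\begin{lemma}\label{acc}
Let $z_*$ be nonresonant and $0\le\beta<2N-2$. There is $\ve>0$ with the following property.
If $|z(t)-z_*|\le\ve$ for $t\ge T$, then $\dot z(t)\to0$. If, in addition, $P(t)=\cO(t^{-\beta})$, then $\dot z(t)=\cO(t^{-\beta})$.
\end{lemma}
\begin{proof}
Extend $\dot z$ and $P$ by zero to $t<T$. Both are bounded. Write \eqref{Vol} as $\mm\dot z+K_{z_*}*\dot z=P+(K_{z_*}-K)\dot z$,
and invert the left side using Lemma \ref{spec}. By \eqref{Kest},
\[
|\dot z|\le\vartheta*|P|+\ve\,\vartheta*|\dot z|,
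\]
where $\vartheta$ is a positive measure independent of small $\ve$, with $C_0=\int(1+|t|)^\beta d\vartheta<\infty$. Take $\ve C_0\le1/2$.
Then $\limsup|\dot z|\le\frac12\limsup|\dot z|$, so $\dot z\to0$.
The bounded weights $w_L(t)=\min\{1+|t|,L\}^\beta$ satisfy $w_L(t)\le(1+|t-s|)^\beta w_L(s)$. Hence
$\sup w_L|\dot z|\le2C_0\sup w_L|P|$, and we let $L\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{main} and Corollary \ref{rel}}
{\it Step i)} If the solution has a uniform limit trajectory, then \eqref{as} holds by Proposition \ref{limit}.
Suppose it has none. By Theorem \ref{rigid}\,i), all its limit trajectories satisfy $|q_*(t)|\le R$.
Hence $\limsup_{t\to+\infty}|q(t+L)-q(t)|\le R$ for every $L>0$, and so $q(t)/t\to0$. This proves part i).

{\it Step ii)} Assume in addition \eqref{C1} and \eqref{C2}, and take a limit trajectory. By Theorem \ref{rigid}\,ii), $q_*\equiv0$.
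Using \eqref{Kest}, we pass to the limit in the third component of \eqref{Vol}:
\[
I\ddot\varphi_*+(K_0)_{33}*\ddot\varphi_*=0\quad\text{on }\R .
\]
The symbol of this equation equals $\kappa(\mu)$ for $\mu\ge0$, so it has no real zeros. Since $\ddot\varphi_*$ is bounded, the Wiener--Gelfand lemma gives $\ddot\varphi_*=0$.
Thus the limit trajectory is uniform, a contradiction. This proves part ii).

{\it Step iii)} For the relativistic particle, $m\ddot q$ in \eqref{sys} is replaced by $\frac d{dt}(m\dot q/\sqrt{1-\dot q^2})$. In \eqref{Lam} we replace $\frac m2|\dot q-v|^2$ by
\[
\frac{m(1-v\cdot\dot q)}{\sqrt{1-\dot q^2}}-m\sqrt{1-v^2}\ \ge\ \frac m2|\dot q-v|^2 .
\]
Its time derivative is again the product of $\dot q-v$ with the force, so Lemma \ref{cons} remains valid. Conservation of $\Lambda_0$ now implies \eqref{sub}.
Section \ref{S-lim} and the third component of \eqref{Vol} are unchanged. Hence Steps i) and ii) apply.\hfill$\Box$

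\subsection{Proof of Theorem \ref{stab}}
{\it Step i)} By Lemma \ref{cons}, $\frac12(z(t)-z)\cdot\mm(z(t)-z)\le\Lambda_z<\delta$ for all $t$.
If $v\ne0$, the stated $\delta$ gives $\sup|\dot q-v|<\min\{|v|,1-|v|\}$. Then \eqref{sub} holds and $v_+\ne0$, so Theorem \ref{main}\,i) applies.
If $v=0$ and $\delta$ is small, then $\dot z\to0$ by Lemma \ref{acc}, and Proposition \ref{limit}\,ii) applies.
For small $\delta$ the limit $z_+$ is nonresonant by Lemma \ref{spec}. Indeed, $\MM_z(\mu)$ is continuous in $z$ uniformly in $\mu$, and tends to $\mm$ as $\mu\to\infty$.
This proves part i).

{\it Step ii)} For part ii), choose $T$ so large that Lemma \ref{acc} applies with $z_*=z_+$. We have
\[
\ov{U(T)}D(T)=\alpha(0)+\int_0^T\sigma(s)\,ds-\ov{U(T)}\psi_{z(T)} .
\]
Multiply by $U(t)$ and pair with $\phi\in\cS_{N-2}$. The first term gives $\cO(t^{-\beta})$ by \eqref{amp} and Lemma \ref{osc}\,ii),
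since $\hat\Pi(0),\hat B(0)\in H^\beta$ and $\beta<N-1$. The other two give $\cO(t^{2-2N})$ by Lemma \ref{osc}\,i).
In particular, $P(t)=\cO(t^{-\beta})$. Now Lemma \ref{acc}, and then the integrated first equation of \eqref{D} together with Lemma \ref{osc}\,i), yield
\begin{equation}\label{loc}
\dot z(t)=\cO(t^{-\beta}),\qquad \langle D(t),\phi\rangle=\cO(t^{-\beta}),
\end{equation}
uniformly for $\phi$ in bounded subsets of $\cS_{N-2}$.

{\it Step iii)} Let $\phi_z=\ell_z/(ird_z)\in\cS_{N-2}$. By \eqref{D}, \eqref{M} and \eqref{loc},
\[
\frac d{dt}\rRe\langle D,\phi_z\rangle=-\MM_{z(t)}(0)\dot z+\rRe\langle D,(\dot z\cdot\na_z)\phi_z\rangle
=-\MM_{z_+}(0)\dot z+\cO\big(t^{-\beta}|z-z_+|+t^{-2\beta}\big).
\]
We integrate over $[t,\infty)$. Since $\beta>1$ and $\MM_{z_+}(0)\ge\mm$, we get
\[
|z(t)-z_+|\le Ct^{-\beta}+Ct^{1-\beta}\sup_{s\ge t}|z(s)-z_+| .
\]
For large $t$ the last term can be absorbed, and \eqref{rate1} follows.
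By \eqref{D} and \eqref{loc}, $\ov UD$ converges in $L^2$ at the rate $t^{1-\beta}$.
Since $\alpha=e^{-ik\cdot q}\psi_z+e^{-irt}\,\ov UD$, this and \eqref{rate1} give \eqref{rate2}.\hfill$\Box$

\section{Rigidity of nonradiating trajectories}\label{S3}
In this section $(q,\varphi)$ is a nonradiating trajectory, $\ov v=\sup|\dot q|<1$, and $\Box=\pa_t^2-\Delta$.
The equations of motion of the particle are not used. We first construct a field which is stationary in some moving frame far from the particle.
Then we replace the source by one carried by a surface, and continue the stationarity up to this surface.

\subsection{The field far from the particle}
The magnetic field generated by the trajectory should satisfy
\begin{equation}\label{B}
\Box B=J\dot q\cdot\na\rho(x-q)+\dot\varphi\,(\na\cdot\varrho)(x-q).
\end{equation}
The Fourier transform of the right side is $-ire^{-ik\cdot q}f\cdot z$.

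Let $\cT_j\subset C(S^1)$ be the space of complex trigonometric polynomials of degree at most $j$.
We use Helgason's range and support theorems for the Radon transform \cite[Ch.~I, Theorems 2.4 and 2.6]{He} in the following form.

\smallskip\noindent
{\bf (H)} {\it Let $\Psi\in C^\infty(\R\times S^1)$ vanish for $|y|\ge a$, and let $\psi(r,n)=\int e^{-iry}\Psi(y,n)\,dy=\sum_j\psi_j(n)r^j$.
If $\psi_j\in\cT_j$ for all $j$, then $\psi(r,n)+\psi(-r,-n)$ is the Fourier transform, at $k=rn$, of a smooth function supported in $|x|\le a$.}

\smallskip\noindent
Indeed, $\psi_j(n)+(-1)^j\psi_j(-n)$ is then a homogeneous polynomial of degree $j$ in $n$, which is the moment condition for $\Psi(y,n)+\Psi(-y,-n)$.

\begin{lemma}\label{far}
There are a solution $B\in L^\infty(\R,L^2)$ to \eqref{B}, a vector $v$ with $|v|\le\ov v$, and $R_1>0$ such that
\[
XB=0\quad\text{for }|x-q(t)|>R_1,\qquad\text{where }X=\pa_t+v\cdot\na .
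\]
If $v\ne0$, then $q(t)-vt$ is bounded.
\end{lemma}
\begin{proof}
{\it Step i)} Put $\tau_n(s)=s-n\cdot q(s)$ and $G(s,y,n)=\frac1{2\pi}\rho_1(y)[\dot q(s)\cdot Jn-\dot\varphi(s)y]$.
Then $\dot\tau_n\ge1-\ov v$ and $f\cdot z(s)=\int e^{-iry}G\,dy$. Condition \eqref{nonrad} says that the Fourier transform of the bounded real function
\[
\cR_n(\tau)=\int_\R G(s,\tau_n(s)-\tau,n)\,ds
\]
vanishes on an open half-line, and hence on $\R\setminus0$. This holds for every $n$, by continuity. So $\cR_n$ is constant.
Since $\int G\,dy=0$, the integrals $\int_{-L}^L\cR_n\,d\tau$ are bounded. Therefore
\begin{equation}\label{Rn}
\cR_n\equiv0,\qquad n\in S^1 .
\end{equation}
Consider the smooth function
\[
\Psi(t,y,n)=\int_{-\infty}^tG(s,y+\tau_n(s)-\tau_n(t),n)\,ds .
\]
It is bounded with all its $y$-derivatives, and it vanishes for $y\le-R$. By \eqref{Rn}, we may replace $\int_{-\infty}^t$ by $-\int_t^\infty$, so it also vanishes for $y\ge R$.
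Hence
\[
\psi(t,r,n):=\int e^{-iry}\Psi(t,y,n)\,dy=\sum_{j\ge0}\psi_j(t,n)r^j
\]
is entire in $r$, and each $\psi_j(t)$ is bounded in $C(S^1)$. The function $\psi$ solves the first equation of \eqref{sys} for all $r\in\R$. Therefore
\begin{equation}\label{rec}
\dot\psi_j\equiv-i(1-n\cdot\dot q)\psi_{j-1}\pmod{\cT_j},\qquad \psi_{-1}=0,
\end{equation}
because the coefficient of $r^j$ in $f\cdot z$ belongs to $\cT_j$. Define $B$ by
\[
\hat B(t,rn)=\tfrac12e^{-irn\cdot q(t)}\big[\psi(t,r,n)+\psi(t,-r,-n)\big].
\]
Since $f$ changes sign under $(r,n)\mapsto(-r,-n)$, we have $(\pa_t^2+r^2)\hat B=-ire^{-ik\cdot q}f\cdot z$, which is \eqref{B}.
If $\psi_j(t)\in\cT_j$ for all $j$ and $t$, then $B=0$ for $|x-q(t)|>R$ by (H), and we take $v=0$.

{\it Step ii)} Otherwise, let $j$ be the least index such that $\psi_j(t)\notin\cT_j$ for some $t$.
By \eqref{rec}, $\psi_j(t)\equiv\eta\pmod{\cT_j}$ with a fixed $\eta\in C(S^1)\setminus\cT_j$. Define a linear map
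\[
{\cal L}:\R\times\R^2\to C(S^1)/\cT_{j+1},\qquad {\cal L}(t,x)=(t-n\cdot x)\,\eta .
\]
Since $\psi_{j+1}$ is bounded, \eqref{rec} shows that ${\cal L}(t,q(t))$ is bounded. So ${\cal L}(1,v)=0$, where $v$ is a limit point of $q(t)/t$ as $t\to+\infty$.

The map ${\cal L}$ is injective on $\{0\}\times\R^2$. Indeed, suppose $(n\cdot x)\eta\in\cT_{j+1}$ with $x\ne0$.
This trigonometric polynomial vanishes at both zeros of $n\cdot x$, so it is divisible by $n\cdot x$, and $\eta\in\cT_j$, a contradiction.
Since ${\cal L}(0,q(t)-vt)={\cal L}(t,q(t))$, we conclude that $q(t)-vt$ is bounded.

{\it Step iii)} Let $\tilde\psi=e^{-irn\cdot(q(t)-vt)}\psi$. It is the Fourier transform of a translate of $\Psi$, supported in a fixed interval $|y|\le a$.
Its Taylor coefficients are bounded in $t$ and satisfy
\[
\pa_t\tilde\psi_l\equiv-i(1-n\cdot v)\tilde\psi_{l-1}\pmod{\cT_l}.
\]
We claim that $\pa_t\tilde\psi_l\in\cT_l$ for all $l$. This is clear for $l=0$. If it holds for $l-1$, then $\tilde\psi_{l-1}$ is independent of $t$ modulo $\cT_{l-1}$,
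so $\pa_t\tilde\psi_l$ is independent of $t$ modulo $\cT_l$. Its class must be zero, since $\tilde\psi_l$ is bounded. This proves the claim.
Applying (H) to $\pa_t\tilde\psi$, we find that $XB=0$ for $|x-vt|>a$.
\end{proof}

\subsection{Reduction to a surface source}
Let $\rho_2=(y\rho_1)'$. Up to constant factors, the space-time Fourier transforms of
\[
\delta(t)\rho(x)-\rho_1(t)\delta(x)\qquad\text{and}\qquad\delta(t)\,\na\cdot\varrho(x)-\rho_2(t)\delta(x)
\]
are $g(|k|)-g(\tau)$ and $|k|g'(|k|)-\tau g'(\tau)$. Since $g$ is even and entire, their quotients by $k^2-\tau^2$ are entire.
By the division theorem \cite[Theorem 7.3.2]{Ho}, these distributions equal $\Box E_1$ and $\Box E_2$ with compactly supported $E_1,E_2$. Set
\[
b=B-E_1*\big[J\dot q\cdot\na\delta(x-q)\big]-E_2*\big[\dot\varphi\,\delta(x-q)\big].
\]
This tempered distribution satisfies, for some $R_2>0$,
\begin{gather}
\Box b=Q:=\int\big[\rho_1(t-s)\,J\dot q(s)\cdot\na+\rho_2(t-s)\,\dot\varphi(s)\big]\delta(x-q(s))\,ds,\label{Q}\\
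Xb=0\quad\text{for }|x-q(t)|>R_2 .\label{tube}
\end{gather}
Note that $\supp Q\subset\{(t,q(s)):|t-s|\le R\}$.

\subsection{Unique continuation around the edge}
We need two forms of Holmgren's theorem for distributions $u$ \cite[Theorems 8.6.5 and 8.6.8]{Ho}.

\smallskip\noindent
{\bf (U1)} {\it If $\Box u=0$ near a point, and $u=0$ on one side of a smooth noncharacteristic surface through this point, then $u=0$ near the point.}

\smallskip\noindent
{\bf (U2)} {\it If $\Box u=0$ in the double cone $|t-t_0|+|x-x_0|<a$, and $u=0$ near its axis $[t_0-a,t_0+a]\times\{x_0\}$, then $u=0$ in the double cone.}

\smallskip
For $x_0\in\R^2$ we introduce the $\ov v$-Lipschitz function
\[
h(t)=\min_{|s-t|\le R}|q(s)-x_0| .
\]

\begin{lemma}\label{edge}
Suppose that for all $t$ in a neighborhood of $t_0$,
\begin{equation}\label{axis}
h(t)>0\quad\text{and}\quad Xb=0\ \text{ near }\ [t-h(t),t+h(t)]\times\{x_0\}.
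\end{equation}
If $h'(t_0)$ exists, then $|h'(t_0)|\le|v|$. If moreover $h'(t_0)>0$, then $\dot q(t_0-R)=v$.
\end{lemma}
\begin{proof}
Time reversal preserves the form of \eqref{Q} and replaces $v$ by $-v$. So we may assume $h'(t_0)>0$. Put $u=Xb$, $s_0=t_0-R$ and $p_0=(t_0,q(s_0))$.

{\it Step i) Local geometry.}
The region $|x-x_0|<h(t)$ does not meet $\supp Q$. It contains the double cones with the axes \eqref{axis}, since $h$ is $\ov v$-Lipschitz.
By (U2), $u=0$ in this region for $t$ near $t_0$.

The minimum defining $h(t_0)$ is attained only at $s_0$, since otherwise $h(t)\le h(t_0)$ for $t$ slightly larger than $t_0$.
Also $|q(t-R)-x_0|\ge h(t)$, with equality at $t_0$. Hence
\begin{equation}\label{hp}
\frac d{ds}|q(s)-x_0|\Big|_{s=s_0}=h'(t_0)>0 .
\end{equation}
It follows that $h(t)=|q(t-R)-x_0|$ near $t_0$, and that only $s$ close to $s_0$ contribute to \eqref{Q} near $p_0$.
The corresponding points $q(s)$ form a smooth arc $\{y_2(x)=0\}$, where $\na y_2\ne0$. Put $y_1=|x-x_0|-h(t)$.
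Then $(t,y_1,y_2)$ are smooth coordinates near $p_0$, and there
\[
\supp Q\subset\Sigma:=\{y_2=0,\ y_1\ge0\},\qquad\supp u\subset\{y_1\ge0\}.
\]
At $p_0$ the common kernel of $dy_1$ and $dy_2$ is spanned by the timelike vector $(1,\dot q(s_0))$.
So all nontrivial combinations of $dy_1$ and $dy_2$ are noncharacteristic at $p_0$. Finally, by \eqref{Q},
\begin{equation}\label{layer}
Q=Q_1(t,y_1)\delta'(y_2)+Q_0(t,y_1)\delta(y_2),
\end{equation}
where $Q_1$, at the point $(t,q(s))$, is $\rho_1(t-s)$ times a nonvanishing smooth factor. Since $R\in\supp\rho_1$, we have $p_0\in\supp Q$.

{\it Step ii) Near $p_0$, the support of $u$ lies in $\Sigma$.}
For small $\ve>0$ consider the function
\[
\Theta=y_2\big(\ve-y_1-y_2-(t-t_0)^2\big)
\]
on the compact set $\supp u\cap\{y_2\ge0,\ y_1+y_2+(t-t_0)^2\le\ve\}$. Suppose it has a positive maximum, at a point $p_1$.
Then both factors of $\Theta$ are positive at $p_1$. Hence, near $p_1$, we have $\Box u=0$, and $u=0$ where $\Theta>\Theta(p_1)$.
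The covector $d\Theta(p_1)$ is a nontrivial combination of $dy_1+2(t-t_0)dt$ and $dy_2$. It is noncharacteristic if $\ve$ is small.
By (U1), $p_1\notin\supp u$, which is absurd. Thus $u=0$ for $y_2>0$ near $p_0$. The same argument applies to $y_2<0$.

{\it Step iii) The velocity at the edge.}
Near $p_0$ and off $\Sigma$ we now have $\Box b=Xb=0$. Since $|v|<1$, the operator $\Box-CX^2$ is elliptic for large $C$. So $b$ is real analytic there.

Suppose that $\dot q(s_0)\ne v$. Then $(Xy_1,Xy_2)\ne0$ at $p_0$. Hence there is a short segment $[p_0,p_2]$, parallel to $(1,v)$, which meets $\Sigma$ only at $p_0$.
Extend $b$ from a small ball around $p_2$ as a constant along the lines parallel to $(1,v)$.
This gives an analytic solution $b_0$ of $\Box b_0=0$ in a neighborhood of the closed segment.
As $Xb=0$ off $\Sigma$, we have $b=b_0$ near each point of the segment other than $p_0$.
The complement of $\Sigma$ in a small coordinate box around $p_0$ is connected. By analyticity, $b=b_0$ on this complement.

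Therefore, near $p_0$, the difference $b-b_0$ is a finite sum $\sum_{l\le L}c_l(t,y_1)\delta^{(l)}(y_2)$ with distributions $c_l$.
Since $dy_2$ is noncharacteristic, the coefficient of $\delta^{(L+2)}(y_2)$ in $Q=\Box(b-b_0)$ is a nonvanishing multiple of $c_L$.
By \eqref{layer}, all $c_l$ vanish. Then $Q=0$ near $p_0$, contrary to Step i).
So $\dot q(s_0)=v$, and $h'(t_0)\le|v|$ by \eqref{hp}.
\end{proof}

\subsection{Proof of Theorem \ref{rigid}\,i)}
If $|t'-t|\le h(t)$, then $|q(t')-x_0|\ge(1-\ov v)h(t)$. So, by \eqref{tube}, condition \eqref{axis} holds whenever $h(t)>R_3:=R_2/(1-\ov v)$.

{\it Step i)} Let $v=0$. By Lemma \ref{edge}, $h$ is locally constant on the set $\{h>R_3\}$. Hence $h$ is constant on $\R$ if $h(0)>R_3$.
Given $t$ with $q(t)\ne q(0)$, take $x_0$ far away on the ray from $q(0)$ through $q(t)$. Then
\[
|x_0-q(0)|-R\le h(0)=h(t)\le|x_0-q(0)|-|q(t)-q(0)|,
\]
so that $|q(t)-q(0)|\le R$.

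{\it Step ii)} Let $v\ne0$. Then $q(t)=vt+\cO(1)$. For $x_0=-\lam v$ with large $\lam$, we have $h(t)>R_3$ and $h(t)=|v|t+\cO(1)$ for $t>0$.
By Lemma \ref{edge}, $h'\le|v|$ a.e.\ on $(0,\infty)$, and $h'\le0$ a.e.\ on the set $E=\{t>0:\dot q(t-R)\ne v\}$. Hence
\[
|v|\,{\rm mes}\big(E\cap(0,L)\big)\le\int_0^L(|v|-h')\,dt=\cO(1),\qquad L\to\infty .
\]
Thus $E$ has finite measure, and any limit trajectory $(q_*,\varphi_*)$ of $(q,\varphi)$ has $q_*(t)=vt$.
It still satisfies \eqref{Rn}. Since $\int\rho_1\,dy=0$, this means that
\[
\int(cs-\tau)\rho_1(cs-\tau)\,\dot\varphi_*(s)\,ds=0,\qquad\tau\in\R,\quad |c-1|\le|v| .
\]
So each $\mu$ in the support of the Fourier transform of $\dot\varphi_*$ satisfies $g'(\mu/c)=0$ for all these $c$.
The zeros of $g'$ are isolated, hence $\mu=0$. Being bounded, $\dot\varphi_*$ is constant, and the limit trajectory is uniform.\hfill$\Box$

\subsection{Proof of Theorem \ref{rigid}\,ii)}
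Let $q$ be bounded, so that $v=0$ and $X=\pa_t$. Suppose that $q$ is not constant; say, $q_1$ is not constant.
Let $\Gamma$ be the closure of $q(\R)$, and let $\Omega$ be the unbounded component of $\R^2\setminus\Gamma$.

{\it Step i) The particle touches a disk in $\Omega$ with nonzero velocity.}
If $\pa_tb=0$ near the line $\R\times\{x_0\}$, where $x_0\in\Omega$, then by (U2) it vanishes for $|x-x_0|<\dist(x_0,\Gamma)$.
Since $\Omega$ is connected, \eqref{tube} implies
\begin{equation}\label{static}
\pa_tb=0\quad\text{in }\R\times\Omega .
\end{equation}
By Lemma \ref{edge}, $h$ is constant for each $x_0\in\Omega$. Hence $h(0)=\dist(x_0,\Gamma)$.

The set $Z=\{q(s):|s|\le R,\ \dot q(s)=0\}$ is compact. By Sard's theorem, $q_1$ takes a value $a$ which is not critical.
The highest point of $\Gamma$ on the line $x_1=a$ belongs to $\pa\Omega\setminus Z$. Take $x_0\in\Omega$ close enough to this point.
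Then $\dist(x_0,\Gamma)=h(0)$ is attained at a point $q(s_0)\notin Z$ with $|s_0|\le R$.
So $w:=\dot q(s_0)\ne0$, and the open disk with center $x_0$ whose boundary passes through $q(s_0)$ lies in $\Omega$.
The unit vector $e$ directed from $q(s_0)$ to $x_0$ is orthogonal to $w$.

{\it Step ii) A test solution.}
Let $\lam=\lam_j$ be as in \eqref{C2}, and let $x_\lam=q(s_0)+e/\lam$. For large $\lam$ we have $x_\lam\in\Omega$ and $\dist(x_\lam,\Gamma)=1/\lam$.
Fix a nonzero $\chi\in C_0^\infty(1,2)$, $\chi\ge0$. With the Hankel function $H=H_0^{(1)}$, put
\[
\Phi(t,x)=\int e^{ir(t-s_0)}\frac{\chi(r/\lam)}{g(r)}H(r|x-x_\lam|)\,dr .
\]
Then $\Box\Phi=0$ for $x\ne x_\lam$. Let $\zeta\in C_0^\infty(\R^2\setminus\{x_\lam\})$ equal $1$ near $\R^2\setminus\Omega$.
Then $\zeta\Phi$ is a Schwartz function, and $\Box(\zeta\Phi)$ is the time derivative of a Schwartz function supported in $\R\times\Omega$.
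By \eqref{Q} and \eqref{static}, $Q(\zeta\Phi)=b(\Box(\zeta\Phi))=0$. We write this out, replace $r$ by $\lam r$, and put $s=s_0+\tau/\lam$:
\begin{equation}\label{test}
\int_\R d\tau\int_1^2e^{ir\tau}r\chi(r)\Big[\frac{J\dot q(s)\cdot Y}{|Y|}H'(r|Y|)+\frac{g'}g(\lam r)\,\dot\varphi(s)H(r|Y|)\Big]dr=0,
\end{equation}
where $Y=\lam(q(s)-x_\lam)$.

{\it Step iii) The limit $\lam\to\infty$.}
We have $1\le|Y|\le1+\ov v|\tau|$, and $Y\to w\tau-e$ for each $\tau$.
The functions $(\xi\pa_\xi)^l[e^{-i\xi}H(\xi)]$ and $(\xi\pa_\xi)^l[e^{-i\xi}H'(\xi)]$ are bounded for $\xi\ge1$.
Thus the phase of the inner integral is $r(\tau+|Y|)$, and $|\tau+|Y||\ge(1-\ov v)|\tau|-1$.
By \eqref{C2} and two integrations by parts, this integral is $\cO((1+|\tau|)^{-2})$ uniformly in $j$.
So we may pass to the limit in \eqref{test}. The term with $\dot\varphi$ disappears by \eqref{C2}, and we obtain
\[
\int_1^2\chi(r)\int_\R e^{ir\tau}\,Jw\cdot\na_YH(r|Y|)\Big|_{Y=w\tau-e}\,d\tau\,dr=0 .
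\]
This double integral converges absolutely, the integrand being $\cO(|\tau|^{-3/2})$. Now $Jw=\pm|w|e$, and
\[
\int_\R e^{i\xi x}H\big(r\sqrt{x^2+y^2}\big)\,dx=\frac{2\,e^{-|y|\sqrt{\xi^2-r^2}}}{i\sqrt{\xi^2-r^2}},\qquad\xi>r .
\]
We differentiate this formula in $y$ and take $\xi=r/|w|$, $|y|=1$. The previous identity becomes
\[
\int_1^2\chi(r)\exp\big(-r\sqrt{|w|^{-2}-1}\big)\,dr=0,
\]
which is impossible. Hence $q$ is constant.\hfill$\Box$

\section{Appendix}
\subsection*{A. Proof of Lemma \ref{osc}}
i) In polar coordinates the amplitude is $r^{\nu+1}\phi_0$, and $1-n\cdot w\ge1-\ov v$. We integrate by parts $\nu+2$ times in $r$.
Only the last integration produces a boundary term, and the bound follows. Differentiation in $w$ produces a factor $t$ and raises $\nu$ by one.

ii) Split $\phi$ into pieces $\phi_\lam$ supported in dyadic annuli $r\sim\lam$. For $\lam\le1$ and an integer $l\ge0$,
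integration by parts in $r$ and the Cauchy--Schwarz inequality give
\[
\Big|\int e_{t,w}\,a\,\phi_\lam\,dk\Big|\le C_l|t|^{-l}\lam^{\nu+1-l}\Vert a\Vert_{H^l}.
\]
By interpolation this holds with $\beta$ in place of $l$. For $\lam>1$ it holds with any negative power of $\lam$.
Since $\beta<\nu+1$, the sum over $\lam$ converges.\hfill$\Box$

\subsection*{B. Genericity of conditions \eqref{C1} and \eqref{C2}}
We prove Proposition \ref{sharp}\,i). By Baire's theorem, it suffices to check that the two sets below are open and dense for each $j\ge1$.

The first set consists of all $\rho\not\equiv0$ with $\kappa\ne0$ on $[1/j,j]$. It is open, since $\kappa(\mu)$ is continuous in $(\rho,\mu)$.
We have $\rIm\kappa(\mu)=-\pi^2g'(\mu)^2$, and $g'$ has finitely many zeros in $[1/j,j]$.
Replacing $\rho$ by $c\rho$ keeps these zeros and multiplies $\kappa-I$ by $c^2$. So $c\rho$ lies in the set for all but finitely many $c$.

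The second set consists of all $\rho$ with $\Vert(g'/g)(\lam\,\cdot)\Vert_{C^2[1,2]}<1/j$ for some $\lam>j$. It is clearly open.
Fix a density $\phi$ satisfying \eqref{rho} whose Fourier transform $g_1(r)$ has no zeros on $[1,2]$.
Given $\rho\not\equiv0$, put $\ve_\lam=\Vert g(\lam\,\cdot)\Vert_{C^3[1,2]}^{1/2}>0$. This number decays faster than any power of $\lam$. Hence
\[
\tilde\rho(x)=\rho(x)+\ve_\lam\lam^2\phi(\lam x)\to\rho(x)\quad\text{in }C^\infty,\qquad\lam\to\infty .
\]
The corresponding function $\tilde g$ satisfies $\tilde g(\lam\,\cdot)/\ve_\lam\to g_1$ in $C^3[1,2]$.
Therefore $\Vert(\tilde g'/\tilde g)(\lam\,\cdot)\Vert_{C^2[1,2]}=\cO(1/\lam)$, and $\tilde\rho$ lies in the set for large $\lam$.\hfill$\Box$

\subsection*{C. Periodic solutions}
We prove Proposition \ref{sharp}\,ii) and iii). Fix a density satisfying \eqref{rho} with Fourier transform $g_0(r)=\cO(r^4)$, $g_0>0$ for $r>0$.
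For instance, $g_0=g_1(r)^2+g_1(cr)^2$ has these properties for all but countably many $c>0$.

{\bf Oscillating rotation.} Let $\kappa(\mu)=0$ with $\mu>0$. Then $g'(\mu)=0$. Set $q=p=0$ and
\[
\dot\varphi=\om+\ve\cos\mu t,\qquad \hat A=-ig'(r)Jn\Big[\frac\om{r^2}+\frac{\ve\cos\mu t}{r^2-\mu^2}\Big].
\]
The field equations of \eqref{ML} hold. The equations for $q$ and $p$ hold because $A$ is odd in $x$.
Finally, $M=\om\kappa(0)+\ve\kappa(\mu)\cos\mu t$ is constant. So this is a solution, and its field differs from $F_{(0,\om)}$ by $\ve$ times a Schwartz function.

For an example, take $g=g_0(r)[(1-r^2/\mu^2)^2+\eta]$. If $\eta=0$, then $g'(\mu)=0\ne g''(\mu)$, and
$\mu^2(\kappa(\mu)-I)\to-\int g_0'(r)^2dk$ as $\mu\to\infty$. Fix a large $\mu$.
For small $\eta>0$ the Wiener condition holds, and $g'$ still has a zero near $\mu$ at which $\kappa-I<0$.
Multiplying $\rho$ by a suitable constant, we make $\kappa$ vanish at this zero.

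{\bf Circular orbits.} For large $\mu$ put
\[
g=g_0(r)\Big(\frac{\sin(\pi r/\mu)}{\pi r/\mu}\Big)^2,\qquad q(t)=\frac w\mu(\cos\mu t,\sin\mu t),\qquad\dot\varphi=\om .
\]
The corresponding $\rho$ satisfies \eqref{rho} by the Paley--Wiener theorem, and $g\to g_0$ in the Schwartz topology as $\mu\to\infty$.
Expand $a(t):=e^{-ik\cdot q}f\cdot z=\sum_la_l(k)e^{-il\mu t}$, where $|a_l|\le C|f|$. The field equation $\dot\alpha=-ir\alpha+a$ has the solution
\[
\alpha=\sum_l\frac{a_le^{-il\mu t}}{i(r-l\mu)}=\frac{a_0}{ir}+\sum_{l\ne0}\frac{a_le^{-il\mu t}}{-il\mu}+\sum_{l\ne0}\frac{r\,a_le^{-il\mu t}}{il\mu(r-l\mu)} .
\]
The middle term is the primitive of $a-a_0$ with zero mean. Since $f$ vanishes at $r=l\mu$, we have $\Vert rf/(r-l\mu)\Vert\le C/(|l|\mu)$.
So the last sum is $\cO(\mu^{-2})$ in $L^2$, and the field has finite energy.

This field rotates rigidly together with the particle. Hence $\langle A,J\varrho(x-q)\rangle$ and $\Vert\alpha\Vert$ are constant.
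Thus the torque and the work of the force vanish, and the force is a constant multiple of $q$. It remains to find the sign of this multiple.
Expanding $e^{\pm ik\cdot q}$ and using $J\dot q=\mu q$, we obtain, in $L^2$,
\[
\psi=-\frac{\om g'}r+\frac{w^2}{2\mu}\,g+g\,q\cdot Jn-i\om g'\,q\cdot n+\cO(\mu^{-2}).
\]
The first two components of $\ell_z$ are $g(Jn-\mu q)-i\om g'n$, and $\int gg'\,dk/r=0$. So, by \eqref{sys}, the force equals
\[
-\frac q2\int\big[\om^2g'(r)^2+(1-w^2)g(r)^2\big]dk+\cO(\mu^{-2}).
\]
Recall that $|q|=w/\mu$. Choosing first $\om$ and then $\mu$ large, we make the force a negative multiple of $q$.
After multiplying $\rho$ by a suitable constant, it equals $-m\mu^2q=m\ddot q$. Thus \eqref{sys} holds for every $I$.\hfill$\Box$

\begin{thebibliography}{99}
\bibitem{BG} D. Bambusi, L. Galgani, Some rigorous results on the Pauli--Fierz model of classical electrodynamics,
{\em Ann. Inst. H. Poincar\'e Phys. Th\'eor.} {\bf 58} (1993), 155--171.

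\bibitem{DKM} T. Duyckaerts, C. Kenig, F. Merle, Classification of radial solutions of the focusing, energy-critical wave equation,
{\em Cambridge J. Math.} {\bf 1} (2013), 75--144.

\bibitem{GRS} I. Gelfand, D. Raikov, G. Shilov, Commutative Normed Rings, Chelsea, New York, 1964.

\bibitem{G} P. Germain, Finite energy scattering for the Lorentz--Maxwell equation, {\em Ann. Henri Poincar\'e} {\bf 9} (2008), 927--943.

\bibitem{Go} G.H. Goedecke, Classically radiationless motions and possible implications for quantum theory,
{\em Phys. Rev.} {\bf 135} (1964), B281--B288.

\bibitem{He} S. Helgason, Integral Geometry and Radon Transforms, Springer, New York, 2011.

\bibitem{Ho} L. H\"ormander, The Analysis of Linear Partial Differential Operators I, 2nd ed., Springer, Berlin, 1990.

\bibitem{IKM2004} V. Imaykin, A. Komech, N. Mauser, Soliton-type asymptotics for the coupled Maxwell--Lorentz equations,
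{\em Ann. Henri Poincar\'e} {\bf 5} (2004), 1117--1135.

\bibitem{IKS2004} V. Imaykin, A. Komech, H. Spohn, Rotating charge coupled to the Maxwell field: scattering theory and adiabatic limit,
{\em Monatsh. Math.} {\bf 142} (2004), 143--156.

\bibitem{IKS2011} V. Imaykin, A. Komech, H. Spohn, Scattering asymptotics for a charged particle coupled to the Maxwell field,
{\em J. Math. Phys.} {\bf 52} (2011), 042701.

\bibitem{IKV2006} V. Imaykin, A. Komech, B. Vainberg, On scattering of solitons for the Klein--Gordon equation coupled to a particle,
{\em Comm. Math. Phys.} {\bf 268} (2006), 321--367.

\bibitem{KK2024} A. Komech, E. Kopylova, On orbital stability of solitons for 2D Maxwell--Lorentz equations,
{\em Comm. Pure Appl. Anal.} {\bf 24}, 325--338; arXiv:2312.15294.

\bibitem{KKS1999} A. Komech, M. Kunze, H. Spohn, Effective dynamics for a mechanical particle coupled to a wave field,
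{\em Comm. Math. Phys.} {\bf 203} (1999), 1--19.

\bibitem{KS2000} A. Komech, H. Spohn, Long-time asymptotics for the coupled Maxwell--Lorentz equations,
{\em Comm. Partial Differential Equations} {\bf 25} (2000), 559--584.

\bibitem{K2026} E. Kopylova, On soliton asymptotics for Maxwell--Lorentz equations with rotating particle, arXiv:2609.25391 (2026).

\bibitem{KK2023} E. Kopylova, A. Komech, On asymptotic stability of solitons for 2D Maxwell--Lorentz equations,
{\em J. Math. Phys.} {\bf 64} (2023), 101504.

\bibitem{KK3D} E. Kopylova, A. Komech, On global attraction to solitons for 3D Maxwell--Lorentz equations, arXiv:2308.03611 (2023).

\bibitem{KK2023+} E. Kopylova, A. Komech, Global attraction to solitons for 2D Maxwell--Lorentz equations with spinning particle,
{\em St. Petersburg Math. J.} {\bf 35} (2024), 827--838.

\bibitem{Ku} M. Kunze, On the absence of radiationless motion for a rotating classical charge, {\em Adv. Math.} {\bf 223} (2010), 1632--1665.

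\bibitem{MM} Y. Martel, F. Merle, A Liouville theorem for the critical generalized Korteweg--de Vries equation,
{\em J. Math. Pures Appl.} {\bf 79} (2000), 339--425.

\bibitem{Sch} G.A. Schott, The electromagnetic field of a moving uniformly and rigidly electrified sphere and its radiationless orbits,
{\em Phil. Mag.} (7) {\bf 15} (1933), 752--761.

\bibitem{T} T. Tao, A (concentration-)compact attractor for high-dimensional non-linear Schr\"odinger equations,
{\em Dyn. Partial Differ. Equ.} {\bf 4} (2007), 1--53.
\end{thebibliography}
\end{document}
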